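\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\keep}{\mathsf{keep}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\since}{\mathrel{\mathbf{since}}}
\newcommand{\until}{\mathrel{\mathbf{until}}}

\title{Two Inductions on Star-Free Expressions Characterize\\ Masked Hard-Attention Transformers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Transformers with hard attention, strict masking and no position embeddings recognize exactly the star-free languages. Existing proofs translate transformers into another formalism and then rely on classical theorems such as those of Kamp, or of Sch\"utzenberger and Krohn--Rhodes. We give a short proof that uses no outside theorem. Each direction is an induction on a star-free expression. The key step is that the states of a cascade of flip-flops can be ranked, as the input is read, so that no run ever moves down; this makes it easy to concatenate two languages. The proof covers all masks and tie-breaking rules, shows that future-masked rightmost attention suffices, and yields the equivalence with linear temporal logic and Boolean RASP as a corollary.
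\end{abstract}

\section{Introduction}

Formal language theory has supplied many bounds on what transformers can express, but few exact characterizations. One of the cleanest is due to \citet{yang2024}: masked hard-attention transformers recognize the star-free languages and no others. Their proof goes from transformers to a programming language, Boolean RASP (B-RASP), and from there to linear temporal logic (LTL). The final step, from LTL to star-free languages and back, is cited from the classical literature, and it is the hardest part of the argument. In this paper, we prove the whole characterization from the definitions, following the cycle in Figure~\ref{fig:overview}.

\begin{figure}[h]
\centering\small
\begin{tikzpicture}[>=stealth,box/.style={draw,align=center,minimum width=4cm,minimum height=0.9cm}]
\node[box] (sf) at (0,1.9) {star-free expressions};
\node[box] (ff) at (6.5,1.9) {flip-flop cascades};
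\node[box] (fr) at (6.5,0) {future-masked rightmost\\ transformers};
\node[box] (tf) at (0,0) {masked hard-attention\\ transformers};
\draw[->] (sf) -- node[above] {\S\ref{sec:sf-to-cascade}} (ff);
\draw[->] (ff) -- node[right] {\S\ref{sec:cascade-to-tf}} (fr);
\draw[->] (fr) -- node[above] {special case} (tf);
\draw[->] (tf) -- node[left] {\S\ref{sec:tf-to-sf}} (sf);
\end{tikzpicture}
\caption{Plan of the proof. Each arrow is an inclusion of language classes.}
\label{fig:overview}
\end{figure}

In both inductions, the only case that needs an idea is concatenation.
\begin{itemize}
\item To recognize $KL$, start a run of the machine for $L$ after every prefix in $K$, and remember which states are occupied. If runs only move up a ranking of the states, then the occupancy bits depend on one another without cycles, and attention can compute them one layer at a time (Section~\ref{sec:cascades}).
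\item An attention layer can learn only finitely many things about the strings on either side of a position, and each is a star-free property. So the preimage of $KL$ under a layer is a finite union of concatenations of star-free languages (Section~\ref{sec:tf-to-sf}).
\end{itemize}
The proof needs no logic, monoids, or aperiodicity, and it never encodes real numbers as bits.

\section{Background}

\subsection{Preliminaries}

Alphabets are finite, $\epsilon$ is the empty string, and $\Sigma^+=\Sigma^*\setminus\{\epsilon\}$. A language over $\Sigma$ is \emph{star-free} if it can be built from $\emptyset$, $\{\epsilon\}$ and the sets $\{a\}$ for $a\in\Sigma$ using union, complement and concatenation. In particular, $\Sigma^*$ and all finite languages are star-free, and so is the intersection of two star-free languages. In a deterministic automaton, $q\cdot w$ is the state reached from $q$ by reading $w$.

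\subsection{Transformer variants}

We use the model of \citet{yang2024}, restated in Section~\ref{sec:tf-def}. It is a transformer encoder \citep{vaswani2017} with real weights and no position embeddings, in which each attention head selects a single position. Acceptance is read off the last position, so transformers recognize subsets of $\Sigma^+$.

\subsection{Previous work}

\citet{yang2024} give two routes from star-free languages to transformers. One uses the equivalence of star-free expressions, first-order logic and LTL \citep{mcnaughton1971,kamp1968,gabbay1980}. The other uses the theorems of \citet{schutzenberger1965} and \citet{krohn1965} to obtain a cascade of reset automata. \citet{bergstrasser2026} shorten the passage from transformers to LTL by translating directly, which leaves the classical step in place. \citet{jerad2025} and \citet{nowak2026} characterize other kinds of attention using logic and semigroups.

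The classical step has itself been simplified several times. One family of proofs passes to a counter-free automaton or aperiodic monoid and decomposes it by induction on its size and its alphabet \citep{wilke1999,diekert2012,diekert2016}. Another passes to first-order logic and puts formulas with several free variables into a normal form \citep{rabinovich2014}; a recent proof for finite words represents such formulas by chains of LTL programs \citep{weighted2026}. Our proof takes the place of this step and of the translations on both sides of it.

Several of our ingredients are borrowed. Cascades come from \citet{krohn1965}, and \citet{meyer1969} related them to star-free languages. \citet{borelli2025} give direct constructions on reset cascades for Boolean operations and for concatenation with a single symbol. The simulation of a flip-flop by rightmost attention, and the observation that only finitely many activations occur, are from \citet{yang2024}. Lemma~\ref{lem:preimage} adapts the usual argument for preimages under finite-state maps to a special kind of bimachine \citep{schutzenberger1961}. Using one bit per state, in order, is familiar from partially ordered automata \citep{brzozowski1980}, and ordering merging runs is in the spirit of the flag construction of \citet{choueka1974}. What we believe to be new is the ranking of Lemma~\ref{lem:ranking} and the resulting direct construction for concatenation.

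\section{Flip-Flop Cascades}
\label{sec:cascades}

\subsection{Definition}

A \emph{cascade} of size $k\ge0$ over $\Sigma$ is an automaton with state set $\{0,1\}^k$ and start state $\zero=(0,\dots,0)$, given by \emph{rules}
\[
\delta_t\colon \Sigma\times\{0,1\}^{t-1}\to\{0,1,\keep\}\qquad (t=1,\dots,k).
\]
When symbol $a$ is read in state $q$, bit $t$ is left alone if $\delta_t(a,q_1,\dots,q_{t-1})=\keep$, and is overwritten with $\delta_t(a,q_1,\dots,q_{t-1})$ otherwise. Thus a rule may consult the current symbol and the old values of earlier bits, and nothing else.

A cascade \emph{computes} a function of $w\in\Sigma^*$ if the value of the function is determined by the state $\zero\cdot w$. It \emph{recognizes} $L$ if there is a set $F$ of accepting states such that $w\in L$ iff $\zero\cdot w\in F$. Two cascades can be run side by side by listing the bits of one after those of the other.

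\subsection{Example: one bit}

Take a single bit on which $a$ writes $1$, $b$ writes $0$, and $c$ keeps. Suppose that several runs are under way, started at different times, and that we record for each of the two states whether some run occupies it. Runs move from $0$ to $1$ on $a$ and from $1$ to $0$ on $b$. So each occupancy bit depends on the other, which a cascade does not allow.

The remedy is to rename the states as we go. Follow a reference run from the start of the input, and call its current state \emph{high} and the other state \emph{low}. A run that has met the reference run stays with it, so no run moves from high to low. The occupancy of the low state therefore does not depend on that of the high state.

\subsection{Rankings}

Applying this idea recursively ranks the states of any cascade.

\begin{lemma}\label{lem:ranking}
For every cascade $C$ of size $k$ over $\Sigma$, there are bijections $\rho_w\colon\{0,1\}^k\to\{0,\dots,2^k-1\}$, one for each $w\in\Sigma^*$, such that $w\mapsto\rho_w$ is computed by a cascade of size $2^k-1$, and
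\[
\rho_{wa}(q\cdot a)\ \ge\ \rho_w(q)\qquad\text{for all strings $w$, symbols $a$ and states $q$.}
\]
\end{lemma}

\begin{proof}
We use induction on $k$, for all alphabets at once. If $k=0$, the only state gets rank $0$.

If $k>0$, write a state as $(s,p)$, where $s$ is the first bit. The remaining bits form a cascade $C'$ of size $k-1$ over $\Sigma\times\{0,1\}$, and
\[
(s,p)\cdot a=\bigl(s\cdot a,\ p\cdot(a,s)\bigr).
\]
Let $\rho'$ be the ranking for $C'$, and let $g(w)$ be the first bit of $\zero\cdot w$. Define strings $w^+$ and $w^-$ over $\Sigma\times\{0,1\}$ by $\epsilon^+=\epsilon^-=\epsilon$ and
\[
(wa)^+=w^+\,(a,g(w)),\qquad (wa)^-=w^-\,(a,1-g(w)).
\]
Call $(s,p)$ \emph{high} after $w$ if $s=g(w)$, and \emph{low} otherwise. Define the bijection
\[
\rho_w(s,p)=\begin{cases}
2^{k-1}+\rho'_{w^+}(p) & \text{if $(s,p)$ is high after $w$,}\\
\rho'_{w^-}(p) & \text{if $(s,p)$ is low after $w$.}
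\end{cases}
\]
It is computed by one bit for $g$ followed by two copies of the cascade for $\rho'$, which read $w^+$ and $w^-$. This takes $1+2(2^{k-1}-1)=2^k-1$ bits.

Now read $a$. A high state stays high, because $g(w)\cdot a=g(wa)$. Its component $p$ reads $(a,g(w))$, the symbol appended to $w^+$, so by induction its rank does not fall. If a low state stays low, then $p$ reads the symbol appended to $w^-$, and again the rank does not fall. If a low state becomes high, its rank rises.
\end{proof}

\subsection{From star-free expressions to cascades}
\label{sec:sf-to-cascade}

\begin{lemma}\label{lem:concat}
If $K$ and $L$ are recognized by cascades of sizes $m$ and $k$, then $KL$ is recognized by a cascade of size $m+2^{k+1}-1$.
\end{lemma}

\begin{proof}
Let $C$ be the cascade for $L$, with accepting set $F$ and ranking $\rho$. Call a state of $C$ \emph{occupied} after $w$ if it equals $\zero\cdot v$ for some factorization $w=uv$ with $u\in K$ and $v\ne\epsilon$. Then $w\in KL$ iff either a state in $F$ is occupied after $w$, or $w\in K$ and $\epsilon\in L$.

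Run the cascades for $K$ and $\rho$ side by side. It suffices to append bits $o_0,\dots,o_{2^k-1}$, in this order, such that $o_r=1$ after $w$ iff the state $\rho_w^{-1}(r)$ is occupied after $w$. These bits correctly start at $0$.

Suppose that $a$ is read after $w$. The state of rank $r$ moves to the state of rank
\[
\pi(r)=\rho_{wa}\bigl(\rho_w^{-1}(r)\cdot a\bigr),
\]
and $\pi(r)\ge r$ by Lemma~\ref{lem:ranking}. So rank $r$ is occupied after $wa$ iff one of the following holds:
\begin{enumerate}
\item[(i)] $w\in K$ and $\rho_{wa}(\zero\cdot a)=r$, so that a new run arrives;
\item[(ii)] some rank $r'<r$ was occupied and $\pi(r')=r$;
\item[(iii)] rank $r$ was occupied and $\pi(r)=r$.
\end{enumerate}
The rule for $o_r$ is therefore: write $1$ if (i) or (ii) holds; otherwise keep if $\pi(r)=r$; otherwise write $0$. This is a legal rule, because $\rho_w$, $\rho_{wa}$, $\pi$, and conditions (i) and (ii) are determined by $a$ and the old values of bits that precede $o_r$.
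\end{proof}

\begin{theorem}\label{thm:sf-to-cascade}
Every star-free language is recognized by a cascade.
\end{theorem}

\begin{proof}
We use induction on the expression. For $\emptyset$, accept no state. For $\{\epsilon\}$, use one bit on which every symbol writes $1$, and accept if it is $0$. For $\{a\}$, add a second bit that is overwritten with $1$ if the symbol is $a$ and the first bit was $0$, and with $0$ otherwise; accept if it is $1$. For a complement, complement the accepting set. For a union, run the two cascades side by side. For a concatenation, use Lemma~\ref{lem:concat}.
\end{proof}

\section{Masked Hard-Attention Transformers}

\subsection{Definition}
\label{sec:tf-def}

A \emph{layer} of width $d$ maps a sequence $x_1,\dots,x_n$ of vectors in $\R^d$ to another such sequence $y_1,\dots,y_n$. It consists of:
\begin{itemize}
\item a mask, under which position $i$ \emph{sees} all positions, or those with $j<i$ (strict future masking), or those with $j>i$ (strict past masking);
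\item a bilinear score $f_S\colon\R^d\times\R^d\to\R$ and a linear value map $f_V\colon\R^d\to\R^d$;
\item a tie-breaking rule, either leftmost or rightmost;
\item a two-layer feed-forward network $\mathit{ffn}$ with ReLU hidden units.
\end{itemize}
Among the positions $j$ that it sees, position $i$ \emph{attends} to the leftmost or rightmost one that maximizes $f_S(x_i,x_j)$. Calling this position $j_i$, we set
\[
c_i=x_i+f_V(x_{j_i}),\qquad y_i=c_i+\mathit{ffn}(c_i),
\]
with $c_i=x_i$ if $i$ sees no position.

A \emph{masked hard-attention transformer} applies an embedding $\Sigma\to\R^d$ to each input symbol and then applies finitely many layers, each with its own mask and tie-breaking rule. It accepts $w\in\Sigma^+$ iff a fixed linear function of the final vector at the last position is nonnegative.

\subsection{From cascades to transformers}
\label{sec:cascade-to-tf}

\begin{theorem}\label{thm:cascade-to-tf}
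If $L\subseteq\Sigma^+$ is recognized by a cascade, then it is recognized by a transformer whose layers all use strict future masking and rightmost tie-breaking.
\end{theorem}

\begin{proof}
Layer $t$ computes bit $t$ by attending to the most recent position that overwrote it. Appendix~\ref{app:weights} gives the weights.
\end{proof}

\subsection{From transformers to star-free expressions}
\label{sec:tf-to-sf}

Let $A$ be an alphabet. For $x,y\in A^*$, write $x\approx y$ if, for every $\Gamma\subseteq A$, the two strings have the same first symbol from $\Gamma$ and the same last symbol from $\Gamma$, where ``none'' is a possible answer. Write $[x]$ for the equivalence class of $x$. We need two facts.
\begin{itemize}
\item There are finitely many classes, and each is star-free. Indeed, the strings whose first symbol from $\Gamma$ is $a\in\Gamma$ form the language $(A^*\Gamma A^*)^{\mathsf c}\,aA^*$, the case of the last symbol is symmetric, and every class is a Boolean combination of such languages.
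\item The classes $[x]$ and $[y]$ determine $[xy]$. Indeed, the first symbol from $\Gamma$ in $xy$ is that of $x$ if there is one, and otherwise that of $y$; the last symbol is symmetric.
\end{itemize}

Call a length-preserving map $f\colon A^*\to B^*$ a \emph{lookup} if, on every input $uav$ with $a\in A$, its output at the position of $a$ depends only on $[u]$, $a$ and $[v]$.

\begin{lemma}\label{lem:preimage}
If $f\colon A^*\to B^*$ is a lookup and $L\subseteq B^*$ is star-free, then $f^{-1}(L)$ is star-free.
\end{lemma}

\begin{proof}
For $u,v\in A^*$, let $f_{u,v}(x)$ be the part of $f(uxv)$ at the positions of $x$. We show that $f_{u,v}^{-1}(L)$ is star-free for all $u$ and $v$, by induction on the expression for $L$. The lemma is the case $u=v=\epsilon$.

The preimages of $\emptyset$, $\{\epsilon\}$ and $\{b\}$ are finite, because $f_{u,v}$ preserves length. Preimages commute with union and complement. For concatenation, note that if $x\approx x'$ and $y\approx y'$, then
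\[
f_{u,v}(xy)=f_{u,yv}(x)\,f_{ux,v}(y)=f_{u,y'v}(x)\,f_{ux',v}(y),
\]
since $f$ is a lookup. As $f_{u,v}$ preserves length, every way of cutting its output in two comes from cutting its input in two. Hence
\[
f_{u,v}^{-1}(KL)=\bigcup_{x',y'}\Bigl([x']\cap f_{u,y'v}^{-1}(K)\Bigr)\Bigl([y']\cap f_{ux',v}^{-1}(L)\Bigr),
\]
where $x'$ and $y'$ range over representatives of the finitely many classes. The right side is star-free by induction.
\end{proof}

\begin{theorem}\label{thm:tf-to-sf}
Every language recognized by a masked hard-attention transformer is star-free.
\end{theorem}

\begin{proof}
Suppose that the input vectors of a layer come from a finite set $A$, which we treat as an alphabet. On input $uav$, the position of $a$ sees a string $z$, which is $u$, $v$ or $uav$ according to the mask. In each case $[u]$, $a$ and $[v]$ determine $[z]$. Taking singletons for $\Gamma$, we see that $[z]$ determines which symbols occur in $z$. So $[z]$ and $a$ determine whether $z$ is empty and, if it is not, the set $\Gamma$ of those symbols $b$ in $z$ that maximize $f_S(a,b)$. The attended vector is the first or last symbol from $\Gamma$ in $z$, so it is determined too.

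The layer's output at this position thus depends only on $([u],a,[v])$. There are finitely many such triples, so the layer is a lookup into another finite alphabet.

The embedding is also a lookup. The whole transformer is therefore a composition of lookups $T\colon\Sigma^*\to B^*$, where $B\subseteq\R^d$ is finite and $T(\epsilon)=\epsilon$. It recognizes $T^{-1}(B^*F)$, where $F\subseteq B$ is the set of vectors that pass the acceptance test. Applying Lemma~\ref{lem:preimage} once per lookup shows that this language is star-free.
\end{proof}

Theorems~\ref{thm:sf-to-cascade}, \ref{thm:cascade-to-tf} and~\ref{thm:tf-to-sf} close the cycle and prove the characterization.

\begin{theorem}[\citealp{yang2024}]\label{thm:main}
For $L\subseteq\Sigma^+$, the following are equivalent:
\begin{enumerate}
\item[(a)] $L$ is star-free;
\item[(b)] $L$ is recognized by a masked hard-attention transformer;
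\item[(c)] $L$ is recognized by one that uses only strict future masking and rightmost tie-breaking.
\end{enumerate}
\end{theorem}

\section{Further Results}

\subsection{Temporal logic and Boolean RASP}

The other equivalences of \citet{yang2024}, together with the classical ones on which they rely, now follow from the same lemmas.

\begin{corollary}\label{cor:ltl}
The star-free subsets of $\Sigma^+$ are exactly the languages defined by each of the following: LTL; LTL with $\since$ as its only temporal operator; B-RASP; and B-RASP with only future-masked rightmost attention.
\end{corollary}

\begin{proof}
A flip-flop is a $\since$ formula, and a B-RASP operation is a lookup. Appendix~\ref{app:ltl} gives the definitions and details.
\end{proof}

\subsection{Multiple heads and layer normalization}

The proof of Theorem~\ref{thm:tf-to-sf} uses no property of $f_S$, $f_V$ or $\mathit{ffn}$, and it applies to each of several heads separately. So it still holds with multiple heads, arbitrary score functions, and arbitrary position-wise maps, including layer normalization.

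For Theorem~\ref{thm:cascade-to-tf}, layer normalization can be neutralized as in \citet{yang2024}. Our activations are all $0$ or $1$. Give each coordinate a companion holding its complement, and subtract from the companion whatever is added to the coordinate. Every vector then has mean $1/2$ and variance $1/4$, so a suitable gain and bias make normalization the identity. Theorem~\ref{thm:main} therefore holds for these variants as well.

\section{Limitations}

The construction is not economical in depth. A concatenation costs exponentially many bits in the size of the cascade for its right factor, so nested expressions can produce a tower of exponentials. We have not reproved the refinements of \citet{yang2024} concerning non-strict masking, position embeddings and the depth hierarchy. Finally, we bypass the theorems of Sch\"utzenberger and Krohn--Rhodes without proving them: our construction starts from a star-free expression, and it does not decide whether a given automaton has one.

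\appendix

\section{Proof of Theorem~\ref{thm:cascade-to-tf} (cascades to transformers)}
\label{app:weights}

A feed-forward network can compute any function $h\colon\{0,1\}^d\to\R^d$, since for $x\in\{0,1\}^d$,
\[
h(x)=\sum_{z\in\{0,1\}^d}h(z)\,\mathrm{ReLU}\Bigl(1-\sum_{l:\,z_l=0}x_l-\sum_{l:\,z_l=1}(1-x_l)\Bigr).
\]

Let the cascade have rules $\delta_1,\dots,\delta_k$ and accepting set $F$. By adding an unused bit if necessary, assume $k\ge1$. On input $w_1\cdots w_n$, let $q=\zero\cdot w_1\cdots w_{i-1}$ be the state just before position $i$, and define the Boolean values
\begin{align*}
\mathit{bit}_t(i)&=q_t, &
\mathit{write}_t(i)&=1\text{ iff }\delta_t(w_i,q_1,\dots,q_{t-1})\ne\keep,\\
\mathit{reject}(i)&=1\text{ iff }q\cdot w_i\notin F, &
\mathit{set}_t(i)&=1\text{ iff }\delta_t(w_i,q_1,\dots,q_{t-1})=1.
\end{align*}
The transformer has $k$ layers. Its vectors contain a one-hot code for $w_i$, a coordinate $\mathit{const}$ equal to $1$, and a coordinate for each value above, which is $0$ until it is filled in. The embedding fills in $\mathit{write}_1$ and $\mathit{set}_1$, which depend only on $w_i$.

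Suppose that $\mathit{write}_t$, $\mathit{set}_t$ and $\mathit{bit}_1,\dots,\mathit{bit}_{t-1}$ have been filled in. Layer $t$ uses strict future masking, rightmost tie-breaking, and
\[
f_S(x,x')=x[\mathit{const}]\;x'[\mathit{write}_t],\qquad f_V(x')=x'[\mathit{set}_t]\;e_t,
\]
where $e_t$ is the unit vector for coordinate $\mathit{bit}_t$. If some $j<i$ has $\mathit{write}_t(j)=1$, then $i$ attends to the last such $j$ and receives the value written there, which is $\mathit{bit}_t(i)$. Otherwise $\mathit{bit}_t(i)=0$, and attention adds nothing, because $\mathit{set}_t(j)=0$ for all $j<i$ (this includes the case $i=1$). Either way, $\mathit{bit}_t$ is filled in correctly.

The feed-forward network of layer $t$ then fills in $\mathit{write}_{t+1}$ and $\mathit{set}_{t+1}$ if $t<k$, or $\mathit{reject}$ if $t=k$. These are functions of $w_i$ and $\mathit{bit}_1(i),\dots,\mathit{bit}_t(i)$. The output is $-\mathit{reject}(n)$, which is nonnegative iff $w\in L$. \qed

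\section{Proof of Corollary~\ref{cor:ltl} (LTL and B-RASP)}
\label{app:ltl}

LTL formulas are built from atoms $Q_a$, true at positions holding $a$, using Boolean connectives, $\since$ and $\until$. The formula $\phi\since\psi$ holds at $i$ if $\psi$ holds at some $j<i$ and $\phi$ holds strictly between $j$ and $i$; $\until$ is its mirror image.

A B-RASP program starts from the predicates $Q_a$ and defines new predicates one at a time. Each is either a position-wise Boolean combination of earlier ones or an attention operation. The latter selects the leftmost or rightmost $j$ that $i$ sees under one of the three masks and that satisfies $S(i,j)$. It returns $V(i,j)$, or $D(i)$ if there is no such $j$. Here $S$, $V$ and $D$ are Boolean combinations of earlier predicates at the indicated positions. A formula, or a designated predicate of a program, accepts a string if it holds at the last position.

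\paragraph{Star-free to LTL with only $\since$.}
Take the cascade from Theorem~\ref{thm:sf-to-cascade} and use the notation of Appendix~\ref{app:weights}. The values $\mathit{write}_t$ and $\mathit{set}_t$ are Boolean combinations of atoms and $\mathit{bit}_1,\dots,\mathit{bit}_{t-1}$, and
\[
\mathit{bit}_t=(\neg\mathit{write}_t)\since\mathit{set}_t.
\]
By induction on $t$, all of these are formulas, and so is $\neg\mathit{reject}$.

\paragraph{LTL to B-RASP.}
As \citet{yang2024} observe, $\phi\since\psi$ is the operation that selects the rightmost $j<i$ satisfying $\psi\lor\neg\phi$ and returns $\psi(j)$, with default $0$. This operation is future-masked and rightmost. The translation of $\until$ is symmetric.

\paragraph{B-RASP to star-free.}
Regard the $m$ predicates defined so far as a string over $\{0,1\}^m$. Each operation appends one bit to every symbol. This is a lookup: an attention operation at a position holding $a$ selects the first or last visible symbol from $\Gamma=\{b\mid S(a,b)\}$, and a position-wise operation depends on $a$ alone. The program is thus a composition of lookups followed by a test of the last symbol, and Lemma~\ref{lem:preimage} shows that its language is star-free. \qed

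\end{document}
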